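\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Almost global synchronisation of a population reproducing once in a lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear Leslie model
$$x_{i+1}(t+1)=s_i\,\sigma_i\big(x(t)\big)\,x_i(t),\qquad i\in\Z/k\Z,$$
for a species whose members live $k$ years and reproduce only at the end of their life. According to Bulmer's principle, the species becomes periodical when competition is stronger between age classes than within them. For general $k$ this was known as a local statement. We prove global versions, valid for every $k$ and almost every initial population. For a general competitive nonlinearity and a reproduction number close to one, three nested conditions give, respectively, the loss of coexistence, the dominance of one class during all but $O(\log N)$ of the first $N$ years, and the convergence to the single-class cycle. The last condition is necessary, up to the case of equality. When competition acts continuously during the year, we obtain the convergence for every reproduction number larger than one. The proofs rest on the growth of the area of unordered hypersurfaces.
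\end{abstract}

\section*{Introduction}

Periodical insects have occupied mathematical ecologists for half a century. Cicadas of the genus \emph{Magicicada} live $13$ or $17$ years, reproduce once, and die. Such a \emph{semelparous} population, with a life span of $k$ years, splits into $k$ year classes which never interbreed and which obey identical rules. Yet at a given place one usually finds a single class, so that adults are seen only every $k$-th year.

The standard description is the nonlinear Leslie model
\begin{equation}\label{eq:L}\tag{L}
x_{i+1}(t+1)=s_i\,\sigma_i\big(x(t)\big)\,x_i(t),\qquad i\in\Z_k=\{0,\dots,k-1\},\quad k\ge2,
\end{equation}
with indices read modulo $k$. Here $x_i(t)\ge0$ is the density of individuals of age $i$ in year $t$, the constants $s_0,\dots,s_{k-2}>0$ are survival probabilities, and $s_{k-1}>0$ is the fertility. The factors $\sigma_i$, with $\sigma_i(0)=1$, account for competition. The usual choices are $\exp(-\sum_jb_{ij}x_j)$ (Ricker) and $(1+\sum_jb_{ij}x_j)^{-1}$ (Leslie--Gower). The basic reproduction number is $R_0=s_0\cdots s_{k-1}$.

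Hoppensteadt and Keller~\cite{HK} explained synchronisation by predator satiation combined with limited resources. Bulmer~\cite{Bulmer} argued in 1977 that competition alone is enough, provided that it is more severe between age classes than within them. This principle has since been studied in two directions.

For short life cycles the dynamics is known in detail. Biennials are treated in~\cite{DDG03,Cushing06}. For $k=3$ and $R_0$ near $1$, Cushing~\cite{Cushing09} proved a dichotomy: either the positive equilibrium is stable, or the boundary of the positive cone is attracting. On the boundary the attractor may be a heteroclinic cycle, along which the year classes replace one another. Such a cycle was studied by Diekmann, Davydova and van Gils~\cite{DDG05}, who proved that it attracts nearby orbits and raised the question of the global behaviour. Diekmann and van Gils~\cite{DvG} derived a cyclic Lotka--Volterra system in the limit $R_0\to1$ and analysed its phase portraits for $k\le4$.

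For a general life span, one knows conditions for the instability of the positive equilibrium, and conditions under which the single-class states attract their neighbourhood~\cite{MWS,KI,CH}; see~\cite{Cushing15} for a survey. These results show that a population which is nearly periodical becomes periodical. They do not show that a mixed population ever comes close to such a state. It might instead settle on a cycle with several classes, or on an invariant circle, or on a chaotic set. Oscillations in which all classes coexist do occur in~\eqref{eq:L} as soon as $k=4$~\cite{Kon17}. As far as we know, no global form of Bulmer's principle was available for general $k$ and general interactions.

Here we give such a form, for every $k$ and Lebesgue almost every initial state. The tool is an inequality for the area of hypersurfaces transported by a competitive map (Section~\ref{sec:area}). It combines two known ideas. The first is Hirsch's observation~\cite{Hirsch} that competitive dynamics preserve unordered sets. The second is the computation of volumes in logarithmic coordinates, classical in game dynamics~\cite{HS}; Cheung and Piliouras~\cite{CP} use it to set an exponential growth of volume against a polynomial bound. Our maps contract volume, and what has to be found is a weight for which they expand \emph{area}. We construct one for general nonlinearities and $R_0$ near $1$ in Section~\ref{sec:near}, which leads to our main result, Theorem~\ref{th:main}. In that generality some restriction on $R_0$ is necessary. Section~\ref{sec:far} treats two models away from the threshold, one of them for all $R_0>1$.

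\section{Year classes and area growth}\label{sec:area}

Inequalities between vectors or matrices are meant entrywise. We denote by $(e_j)$ the canonical basis of $\R^k$, and $\one=\sum_je_j$. For $x\in\R_+^k\setminus\{0\}$ we put
\[
S(x)=\sum_jx_j,\qquad d(x)=1-\frac{\max_jx_j}{S(x)} .
\]
Thus $d(x)$ is the fraction of the population which lies outside the largest class. It vanishes exactly on the axes.

\subsection{Dominant eigenvalues and competition coefficients}

The linearisation of~\eqref{eq:L} at $0$ has as eigenvalues the $k$-th roots of $R_0$. They all have the same modulus, so the linear model favours no distribution among the year classes, and any selection comes from the nonlinear terms.

We fix the survival probabilities and use the fertility as a parameter. Dividing $x_i$ by $s_0\cdots s_{i-1}$, we may assume that
\[
s_0=\dots=s_{k-2}=1,\qquad s_{k-1}=R_0=e^{\e},\qquad\e>0,
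\]
the $\sigma_i$ being independent of $\e$. We write~\eqref{eq:L} as $x(t+1)=T(x(t))$ and define
\[
b_{ij}=-\partial_j\sigma_i(0),\qquad a_\ell=\sum_{j\in\Z_k}b_{j+\ell,\,j}\quad(\ell\in\Z_k).
\]
The number $a_\ell$ measures the harm which a year class does, over one life cycle, to the class $\ell$ years ahead of it. In particular $a_0$ measures competition within a class. Our assumption in Section~\ref{sec:near} is
\begin{equation}\label{hyp}\tag{H}
\left\{\begin{array}{l}
\text{each $\sigma_i$ is real-analytic near $\R_+^k$, with $\sigma_i(0)=1$,}\\[1mm]
\text{on $\R_+^k$, each $\sigma_i$ is positive and non-increasing in every variable,}\\[1mm]
a_\ell>0\text{ for all }\ell\in\Z_k.
\end{array}\right.
\end{equation}
The first two lines hold for the Ricker and Leslie--Gower models with $b_{ij}\ge0$. The third one says that any two year classes, distinct or not, compete at some stage of their lives.

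That competition is stronger between classes than within them can be understood in three ways, each more demanding than the previous one:
\begin{align}
\bar a:=\frac{a_1+\dots+a_{k-1}}{k-1}&>a_0,\label{B1}\tag{B1}\\
\frac{a_\ell+a_{-\ell}}2&>a_0\qquad\text{for all }\ell\ne0,\label{B2}\tag{B2}\\
a_\ell&>a_0\qquad\text{for all }\ell\ne0.\label{B3}\tag{B3}
\end{align}

A \emph{single-class cycle} is a non-zero $k$-periodic solution of~\eqref{eq:L} contained in the axes. Once such a cycle is known to be stable, it is enough to show that a solution comes close to the axes.

\begin{lemma}\label{lm:capture}
Let $F:\R_+^k\to\R_+^k$ be $C^1$ and let $K\subset\R_+^k\setminus\{0\}$ be compact. Suppose that each axis $\R_+e_j$ carries a fixed point which attracts $K\cap\R_+e_j$ and at which $DF$ has spectral radius less than $1$. If an orbit $(y_n)$ eventually stays in $K$ and $\liminf d(y_n)=0$, then it converges exponentially fast to one of these points.
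\end{lemma}

\begin{proof}
The orbit has a limit point in some $K\cap\R_+e_j$. This point belongs to the basin of a linearly stable fixed point, and that basin is open in $\R_+^k$.
\end{proof}

\subsection{An area inequality for competitive maps}

Let $F_i(y)=y_ie^{g_i(y)}$ with $g\in C^1(\R_+^k,\R^k)$. In the coordinates $z_i=\log y_i$ this map becomes $G(z)=z+g(e^z)$, whose Jacobian matrix is
\[
J(y)=\big(\delta_{ij}+y_j\partial_jg_i(y)\big)_{i,j}.
\]
We say that $G$ is \emph{competitive} on $D\subset\R^k$ if, on $D$, the matrix $J$ is invertible with $J^{-1}\ge0$, and if
\[
G(z)\le G(\tilde z)\ \Longrightarrow\ z\le\tilde z\qquad\text{for all }z,\tilde z\in D.
\]
We then set $J^\sharp=|\det J|\,J^{-1}$, which is a non-negative matrix.

\begin{lemma}[Area inequality]\label{lm:area}
Let $K\subset\R_+^k\setminus\{0\}$ be compact, and assume that
\begin{enumerate}
\item[(a)] $\det J\ne0$ almost everywhere;
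\item[(b)] every orbit starting in $(0,\infty)^k$ eventually stays in $K$;
\item[(c)] $G$ is competitive on $\{z:e^z\in K\}$.
\end{enumerate}
Let $u:K\to(0,\infty)^k$ and $\gamma:K\to\R$ be continuous and such that
\begin{equation}\label{eq:weight}
J^\sharp(y)\,u(F(y))\ge e^{\gamma(y)}u(y)\qquad\text{whenever }y\in(0,\infty)^k\text{ and }y,F(y)\in K.
\end{equation}
Then for almost every $y\in(0,\infty)^k$ there is $n_0$ such that, for all large $N$,
\[
\sum_{n=n_0}^{N-1}\gamma\big(F^n(y)\big)\le(k+1)\log N.
\]
\end{lemma}

\begin{proof}
The set $Z=\{z:F^n(e^z)\in K\text{ for all }n\ge0\}$ is closed and $G(Z)\subset Z$. Choose $L\geq1$ such that $|g|\le L$ and $L^{-1}\one\le u\le L\one$ on $K$. For $z\in Z$ write $y_n=F^n(e^z)$ and $\Gamma_N(z)=\sum_{n<N}\gamma(y_n)$.

Let $\nu=\one/\sqrt k$, and let $P$ be the orthogonal projection onto $H=\nu^\perp$. For $c\in\R$ we consider the map
\[
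\Psi=P\circ G^N:\ H+c\nu\longrightarrow H.
\]
It is injective on $Z\cap(H+c\nu)$. Indeed, if $\Psi(z)=\Psi(\tilde z)$, then $G^N(z)$ and $G^N(\tilde z)$ differ by a multiple of $\one$, so they are ordered. Applying (c) $N$ times, $z$ and $\tilde z$ are ordered. Their coordinates have the same sum, hence $z=\tilde z$.

The Jacobian of $\Psi$ is a principal minor of $DG^N$ in an orthonormal basis whose first vector is $\nu$. By Cramer's rule, for $z\in Z$,
\[
|\det D\Psi(z)|=|\det DG^N|\,\big|\nu^{T}(DG^N)^{-1}\nu\big|=\nu^TJ^\sharp(y_0)\cdots J^\sharp(y_{N-1})\,\nu .
\]
Since the factors are non-negative, we may iterate~\eqref{eq:weight}:
\[
J^\sharp(y_0)\cdots J^\sharp(y_{N-1})\one\ge L^{-1}J^\sharp(y_0)\cdots J^\sharp(y_{N-1})u(y_N)\ge L^{-2}e^{\Gamma_N(z)}\one .
\]
Therefore $|\det D\Psi|\ge L^{-2}e^{\Gamma_N}$ on $Z$.

Let $B_R$ be the ball of radius $R$ centred at $0$. As $|G(z)-z|\le L$ on $Z$, the image of $Z\cap B_R\cap(H+c\nu)$ under $\Psi$ lies in $H\cap B_{R+NL}$. The area formula, followed by an integration over $|c|\le R$, yields
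\[
\int_{Z\cap B_R}e^{\Gamma_N(z)}\,dz\le C_RN^{k-1}.
\]
So $\sum_NN^{-k-1}e^{\Gamma_N}$ is finite on $Z\setminus E$ for some null set $E$. On $Z\setminus E$ we thus have $\Gamma_N\le(k+1)\log N$ for large $N$.

By (a), $G$ is a local diffeomorphism outside a null set, so preimages of null sets are null. If $z$ does not belong to the null set $\bigcup_nG^{-n}(E)$, then (b) gives $n_0$ with $G^{n_0}(z)\in Z\setminus E$, and the conclusion follows.
\end{proof}

\section{Asymptotic behaviour near the threshold}\label{sec:near}

We assume~\eqref{hyp} throughout this section. We first check that Lemma~\ref{lm:area} applies (Section~\ref{ss:gen}), then build the weights (Section~\ref{ss:weights}), and finally state and prove Theorem~\ref{th:main}. The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on $\e$ or on the solution.

\subsection{The generation map}\label{ss:gen}

As in~\cite{DvG}, we observe the population once per generation and at the scale $\e$:
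\[
y_n=\frac{x(nk)}\e,\qquad y_{n+1}=F(y_n),\qquad F(y)=\frac{T^k(\e y)}\e .
\]
We have $(T^kx)_i=x_i\exp(\e-\Phi_i(x,\e))$, where
\[
\Phi_i(x,\e)=-\sum_{t=0}^{k-1}\log\sigma_{i+t}(T^tx).
\]
This function is smooth, $\Phi_i(0,\e)=0$, and $\partial_j\Phi_i(0,0)=\sum_tb_{i+t,j+t}=a_{i-j}$. Consequently
\begin{equation}\label{eq:F}
F_i(y)=y_i\,e^{\e f_i(y,\e)},\qquad f_i(y,0)=1-(Ay)_i,\qquad A=(a_{i-j})_{i,j},
\end{equation}
where $f_i(y,\e)=1-\sum_jy_j\int_0^1\partial_j\Phi_i(\theta\e y,\e)\,d\theta$ is smooth on $\R_+^k\times[0,1]$. Moreover
\begin{equation}\label{eq:J}
J=I-\e Q,\qquad Q_{ij}(y,\e)=-y_j\partial_jf_i(y,\e),\qquad Q(y,0)=A\diag(y).
\end{equation}

\begin{lemma}\label{lm:gen}
There are $M\ge2/a_0$ and $m\in(0,M)$ such that, for all small $\e$, the map $F$ satisfies (a), (b) and (c) with $K=\{y\in\R_+^k:m\le S(y)\le M\}$. Property (b) holds for all non-zero orbits.
\end{lemma}

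\begin{proof}
The function $\det J$ is analytic and equals $1$ at $y=0$, which gives (a).

Since $a_0>0$, there is an age $i$ with $b_{ii}>0$. By monotonicity, $\sigma_i(x)\le\exp(-\beta\min(x_i,1))$ for some $\beta>0$. All the $\sigma_j$ are at most $1$, so
\[
x_i(t+k)\le x_i(t)\exp\big(\e-\beta\min(x_i(t),1)\big).
\]
Let $\e\le\min(\beta/2,\log2)$. After $k$ years, a value $x_i(t)\ge2\e/\beta$ is multiplied by at most $e^{-\e}$, and a smaller value is at most doubled. Hence $x_i(t)\le4\e/\beta$ for large $t$. Every class had age $i$ less than $k$ years earlier, and has at most doubled since. Thus $S(y_n)\le M:=\max(8k/\beta,2/a_0)$ for large $n$.

Choose $m\in(0,M/2)$ such that all $f_i\ge1/2$ when $S\le2m$. In that region $S$ is multiplied by at least $e^{\e/2}$ at each step. On $\{S\le M\}$ it is at worst halved, if $\e$ is small. So a non-zero orbit eventually satisfies $S\ge m$, and (b) is proved.

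On $[0,M]^k$ we have $-\partial_jf_i=a_{i-j}+O(\e)>0$. For small $\e$ the matrix $\e Q$ is therefore non-negative, with row sums at most $1/2$. It follows that $\det J>0$ and $J^{-1}=\sum_n(\e Q)^n\ge0$. If $z,\tilde z$ belong to the convex set $(-\infty,\log M]^k$, then $G(\tilde z)-G(z)=(I-\e\bar Q)(\tilde z-z)$, where $\bar Q$ is the average of $Q$ over the segment $[z,\tilde z]$. Again $(I-\e\bar Q)^{-1}\ge0$, which proves (c).
\end{proof}

\subsection{Choice of the weights}\label{ss:weights}

Let $a_-=\min_\ell a_\ell$ and $a_+=\max_\ell a_\ell$. We write $p=y/S(y)$ for the vector of frequencies, and $q=p^TAp$. For $0\le\delta\le a_-/2$ we define
\[
u(y)=Ap-\delta(\one-p),\qquad\text{so that}\qquad\frac{a_-}2\le u_j\le a_+ .
\]

\begin{lemma}\label{lm:weights}
For $y\in K$, $j\in\Z_k$ and small $\e$,
\[
\big(J^\sharp(y)u(F(y))-u(y)\big)_j=\e S(y)\,w_j+O\big(\e^2(1-p_j)\big),
\]
where
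\[
w_j=(q-a_0)\,u_j+\delta\sum_{l\ne j}p_l(Ap)_l-\delta\sum_lA_{jl}\,p_l(1-p_l).
\]
\end{lemma}

\begin{proof}
Since $\det J>0$, the matrix $J^\sharp$ is the adjugate of $J$. The left-hand side is thus a smooth function $W_j(y,\e)$ up to $\e=0$, and $W_j(y,0)=0$. By~\eqref{eq:F} and~\eqref{eq:J},
\begin{align*}
J^\sharp&=I+\e\big(A\diag(y)-a_0S\,I\big)+O(\e^2),\\
p_l(F(y))&=p_l+\e S\,p_l\big(q-(Ap)_l\big)+O(\e^2).
\end{align*}
Hence $\partial_\e W_j(y,0)/S$ is equal to
\[
\sum_lA_{jl}p_lu_l-a_0u_j+\sum_lA_{jl}p_l\big(q-(Ap)_l\big)+\delta p_j\big(q-(Ap)_j\big).
\]
We insert $u_l=(Ap)_l-\delta(1-p_l)$ in the first sum. The terms $A_{jl}p_l(Ap)_l$ cancel, and there remains
\[
q(Ap)_j-a_0u_j+\delta p_j\big(q-(Ap)_j\big)-\delta\sum_lA_{jl}p_l(1-p_l).
\]
This is $w_j$, because $q(Ap)_j=qu_j+\delta q(1-p_j)$ and $q-p_j(Ap)_j=\sum_{l\ne j}p_l(Ap)_l$.

Suppose now that $y$ lies on the $j$-th axis. So does $F(y)$, and $u_j=a_0$ at both points. Only the $j$-th column of $Q$ is non-zero, so $J=I-ve_j^T$ for some vector $v$, and $J^\sharp=(1-v_j)I+ve_j^T$. The $j$-th row of this matrix is $e_j^T$. Therefore $W_j$ vanishes on the $j$-th axis, for every $\e$.

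Taylor's formula gives $W_j=\e Sw_j+\e^2R_j(y,\e)$, with $R_j$ smooth and equal to zero on that axis. As $K$ is convex and contains $S(y)e_j$, we conclude that $|R_j(y,\e)|\le C|y-S(y)e_j|\le C(1-p_j)$.
\end{proof}

\subsection{Convergence}

Each of the three forms of Bulmer's condition yields a global statement.

\begin{theorem}\label{th:main}
Let $k\ge2$ and assume~\eqref{hyp}. There are $\e_0,C>0$ such that, if $0<\e=\log R_0\le\e_0$, Equation~\eqref{eq:L} has a single-class cycle $x^*$, unique up to a time shift, and the following holds for almost every $x(0)\in(0,\infty)^k$.
\begin{enumerate}
\item[(i)] Under~\eqref{B1}, $\min_ix_i(t)$ tends to $0$ exponentially fast. More precisely,
\[
\limsup_{t\to\infty}\frac1t\log\prod_ix_i(t)\le-\e\,\frac{k-1}k\Big(\frac{\bar a}{a_0}-1\Big)+C\e^2<0 .
\]
\item[(ii)] Under~\eqref{B2}, for all large $N$,
\[
\sum_{t<N}d\big(x(t)\big)\le\frac C\e\log N .
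\]
Thus, for any $\eta>0$, one class holds more than a fraction $1-\eta$ of the population during all but $O(\log N)$ of the first $N$ years.
\item[(iii)] Under~\eqref{B3}, there is $j\in\Z_k$, depending on $x(0)$, such that $x(t)-x^*(t+j)$ tends to $0$ exponentially fast.
\end{enumerate}
\end{theorem}

\begin{remark}
If $a_\ell<a_0$ for some $\ell$, the class $\ell$ years ahead of $x^*$ has the growth factor $\exp(\e(1-a_\ell/a_0)+O(\e^2))>1$, so no positive solution converges to $x^*$. Condition~\eqref{B3} is therefore necessary, up to equality.

The threshold $a_0$ in~\eqref{B1} and~\eqref{B2} cannot be lowered either. If $a_1=\dots=a_{k-1}<a_0$, then $A$ is positive definite. The implicit function theorem gives a positive zero of $f(\cdot,\e)$ near $\one/\sum_\ell a_\ell$, and by~\eqref{eq:J} it is a stable fixed point for small $\e$.
\end{remark}

\begin{remark}\label{rk:large}
The theorem does not hold for all $R_0$. Take $k=2$ and
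\[
\sigma_0(x)=\exp\big(-0.9\,x_0-0.5\,e^{1.4}x_1\big),\qquad\sigma_1(x)=\exp(-0.5\,x_0).
\]
Then $a_0=0.9$ and $a_1=0.5(1+e^{1.4})$, so~\eqref{hyp} and~\eqref{B3} hold. For $R_0=e^{1.9}$ the point $(1,e^{-1.4})$ is an equilibrium. In logarithmic coordinates the Jacobian matrix of $T$ there is
$\left(\begin{smallmatrix}-0.5&1\\0.1&-0.5\end{smallmatrix}\right)$,
with eigenvalues $-0.5\pm\sqrt{0.1}\in(-1,1)$. The two classes coexist for an open set of initial data.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The cycle.} On $[0,M]$ the function $\eta\mapsto f_j(\eta e_j,\e)$ decreases strictly from $1$ to a negative value. It has a unique zero $\eta_j=1/a_0+O(\e)$. On the same interval the map $\eta\mapsto F_j(\eta e_j)$ is increasing, because $J_{jj}>0$, so $\eta_j$ attracts $(0,M]$. By Lemma~\ref{lm:gen}, $\e\eta_je_j$ is the only non-zero fixed point of $T^k$ on the $j$-th axis. Since $T$ sends each axis to the next one, these $k$ points form the unique single-class cycle.

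Once an orbit stays in $K$, each year class changes by a factor $1+O(\e)$ within a generation. It is thus enough to prove the three statements along the times $t=nk$.

\emph{Proof of (i).} Lemma~\ref{lm:weights} with $\delta=0$ gives, on $K$,
\[
J^\sharp(y)\,u(F(y))\ge\exp\big(\e S(q-a_0)-C\e^2\big)\,u(y).
\]
On the other hand,~\eqref{eq:F} gives $\log\big(S(F(y))/S(y)\big)=\e(1-Sq)+O(\e^2)$. Eliminating $Sq$, we see that~\eqref{eq:weight} holds with
\[
\gamma(y)=\e\big(1-a_0S(y)\big)-\log\frac{S(F(y))}{S(y)}-C\e^2 .
\]
The logarithms telescope along an orbit, and their sum is bounded. Lemma~\ref{lm:area} shows that almost every orbit satisfies
\begin{equation}\label{eq:mean}
\liminf_{N\to\infty}\frac1N\sum_{n<N}S(y_n)\ge\frac{1-C\e}{a_0}.
\end{equation}
Every column of $A$ has sum $a_0+(k-1)\bar a$, so that on $K$
\[
\log\prod_i\frac{F_i(y)}{y_i}=\e\Big(k-\big(a_0+(k-1)\bar a\big)S(y)\Big)+O(\e^2).
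\]
Summing along the orbit and using~\eqref{eq:mean}, we obtain
\[
\limsup_{N\to\infty}\frac1N\log\prod_i(y_N)_i\le-\e(k-1)\Big(\frac{\bar a}{a_0}-1\Big)+C\e^2 .
\]
Under~\eqref{B1} this is negative for small $\e$.

\emph{Proof of (ii).} Let $\kappa=\min_{\ell\ne0}(a_\ell+a_{-\ell})/2-a_0$, which belongs to $(0,a_+)$. Then
\[
q-a_0=\sum_{i\ne l}(A_{il}-a_0)\,p_ip_l\ge\kappa\sum_lp_l(1-p_l).
\]
We choose $\delta=\kappa a_-/(2a_+)$. Since $u_j\ge a_-/2$, the first term of $w_j$ is at least $\delta a_+\sum_lp_l(1-p_l)$, and it absorbs the third one. Hence $w_j\ge\delta a_-(1-p_j)$. The remainder in Lemma~\ref{lm:weights} carries the same factor $1-p_j$. For small $\e$ we therefore have, on the whole of $K$,
\[
\big(J^\sharp(y)u(F(y))-u(y)\big)_j\ge c\,\e\,(1-p_j)\ge c\,\e\,d(y).
\]
As $u_j\le a_+$, Inequality~\eqref{eq:weight} holds with $\gamma=c'\e\,d$ for some $c'>0$. Lemma~\ref{lm:area} gives (ii).

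\emph{Proof of (iii).} At $\eta_je_j$ the matrix $DF$ has off-diagonal entries only in its $j$-th row. Its eigenvalues are $1-\e Q_{jj}\in(0,1)$ and
\[
\exp\Big(\e\Big(1-\frac{a_\ell}{a_0}\Big)+O(\e^2)\Big),\qquad\ell\ne0 .
\]
Under~\eqref{B3} they all belong to $(0,1)$ for small $\e$. Since~\eqref{B3} implies~\eqref{B2}, almost every orbit has $\liminf d(y_n)=0$ by (ii), and Lemma~\ref{lm:capture} applies.
\end{proof}

None of the conditions~\eqref{B1}--\eqref{B3} was used to derive~\eqref{eq:mean}. Recalling that the single-class cycle has size $\e/a_0+O(\e^2)$, we get a constraint on all the dynamics which can be observed, however complicated: to leading order, they sustain at least as large a population as one class alone.

\begin{corollary}\label{cor:mean}
Under~\eqref{hyp}, for $0<\e\le\e_0$ and almost every $x(0)\in(0,\infty)^k$,
\[
\liminf_{N\to\infty}\frac1N\sum_{t<N}S\big(x(t)\big)\ge\frac\e{a_0}-C\e^2 .
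\]
\end{corollary}

\begin{proof}
Use~\eqref{eq:mean} together with $S(x(t))=\e S(y_n)(1+O(\e))$, which holds for $nk\le t<(n+1)k$ and $n$ large.
\end{proof}

\section{Convergence away from the threshold}\label{sec:far}

In view of Remark~\ref{rk:large}, larger values of $R_0$ require some structure. In the two models below, Inequality~\eqref{eq:weight} follows from an exact computation.

\subsection{Competition throughout the year}

Suppose that competition acts as a death rate during the year. Then~\eqref{eq:L} takes the form
\begin{equation}\label{eq:cont}
\left\{\begin{array}{l}
\displaystyle\xi_i'(\tau)=-\xi_i(\tau)\sum_jb_{ij}(\tau)\,\xi_j(\tau)\quad(0\le\tau\le1),\qquad\xi(0)=x(t),\\[4mm]
x_{i+1}(t+1)=s_i\,\xi_i(1),
\end{array}\right.
\end{equation}
with continuous coefficients $b_{ij}$. For a class on its own this is the Beverton--Holt law. Bulmer's condition now reads
\begin{equation}\label{B}\tag{B}
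b_{ij}(\tau)>b_{jj}(\tau)>0\qquad\text{for }i\ne j\text{ and }0\le\tau\le1,
\end{equation}
that is, each age class harms the others more than itself. A density-independent death rate can be factored out of~\eqref{eq:cont}. This changes the $s_i$ and multiplies each column of $(b_{ij})$ by a positive function, so~\eqref{B} is preserved.

\begin{theorem}\label{th:cont}
Assume~\eqref{B}. For every $k\ge2$ and every $R_0>1$, System~\eqref{eq:cont} has a single-class cycle, unique up to a time shift. Almost every solution converges exponentially fast to one of its shifts.
\end{theorem}

We deduce this from a statement on periodic Lotka--Volterra systems. Its closest predecessor is the theorem of van den Driessche and Zeeman~\cite{vdDZ}, which concerns three species and constant coefficients.

\begin{proposition}\label{pr:LV}
Let $r_i>0$, and let $\beta_{ij}$ be bounded, piecewise continuous and $\omega$-periodic. Suppose that for some $\kappa>0$
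\[
\beta_{jj}(t)\ge\kappa,\qquad\frac{\beta_{ij}(t)}{r_i}\ge\frac{\beta_{jj}(t)}{r_j}+\kappa\qquad(i\ne j,\ t\in\R).
\]
Then the period map $F$ of the system $y_i'=y_i\big(r_i-\sum_j\beta_{ij}(t)y_j\big)$, $i\in\Z_k$, has exactly one non-zero fixed point on each axis. Almost every positive orbit of $F$ converges exponentially fast to one of them.
\end{proposition}

\begin{proof}
On the $j$-th axis, $1/y_j$ solves $v'=-r_jv+\beta_{jj}$. Hence there is a unique positive periodic solution $\theta_j$, and it attracts all positive solutions on this axis, with multiplier $e^{-r_j\omega}$. Since $\int_0^\omega\beta_{jj}\theta_j=r_j\omega$, its other multipliers are
\[
\exp\Big(r_i\omega-\int_0^\omega\beta_{ij}\theta_j\Big)\le\exp\Big(-\kappa r_i\int_0^\omega\theta_j\Big)<1,\qquad i\ne j.
\]
Let $r_-=\min_ir_i$. The inequalities $y_i'\le y_i(r_i-\kappa y_i)$ and $S'\ge S(r_--CS)$ give (b), with a set $K=\{m\le S\le M\}$.

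In logarithmic coordinates, the Jacobian matrix $J(t)$ of the flow solves $J'=-QJ$, $J(0)=I$, with $Q=(\beta_{ij}y_j)\ge0$. It is invertible and $(J^{-1})'=J^{-1}Q$, so $J^{-1}\ge0$ by Picard iteration. By the mean value theorem, the difference $\tilde z-z$ of two solutions solves a linear system of the same form. If it is non-negative at time $\omega$, it is therefore non-negative at time $0$. This proves (a) and (c).

Liouville's formula gives $(J^\sharp)'=J^\sharp\big(Q-(\tr Q)I\big)$. For the vector $r=(r_i)$ we have
\[
\big(Qr-(\tr Q)\,r\big)_i=r_i\sum_{j\ne i}\Big(\frac{\beta_{ij}}{r_i}-\frac{\beta_{jj}}{r_j}\Big)r_jy_j\ge h\,r_i,\qquad h:=\kappa r_-\min_i\sum_{j\ne i}y_j .
\]
As $J^\sharp\ge0$, it follows that $(J^\sharp r)'\ge h\,J^\sharp r$, whence
\[
J^\sharp(\omega)\,r\ge\exp\Big(\int_0^\omega h\Big)\,r .
\]
If $y(0)\in K$, then $y(t)\ge c\,y(0)$ on $[0,\omega]$, so $\int_0^\omega h\ge c'd(y(0))$. Thus~\eqref{eq:weight} holds with $u=r$ and $\gamma=c'd$. By Lemma~\ref{lm:area}, almost every orbit has $\liminf d=0$, and Lemma~\ref{lm:capture} ends the proof.
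\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Write $t=n+\tau$, with $n$ an integer and $0\le\tau<1$. Let $X_i(t)$ be the value of $\xi_{i+n}(\tau)$ during year $n$. It is the size of the year class which had age $i$ at time $0$. Put
\[
r=\frac{\log R_0}k,\qquad P_i(t)=e^{-rt}\prod_{l=0}^{n-1}s_{i+l},\qquad y_i=\frac{X_i}{P_i}.
\]
The functions $P_i$ are $k$-periodic, bounded above and away from $0$, and equal to $1$ at the multiples of $k$. The functions $y_i$ are continuous. They solve the system of Proposition~\ref{pr:LV} with $r_i=r$, $\omega=k$ and
\[
\beta_{ij}(t)=b_{i+n,\,j+n}(\tau)\,P_j(t).
\]
The hypotheses of the proposition follow from~\eqref{B}, and the period map is $T^k$. As in Theorem~\ref{th:main}, the $k$ fixed points on the axes form one cycle of $T$.
\end{proof}

\subsection{Density-dependent fertility}

Suppose finally that only reproduction is affected by competition, through a Ricker law with coefficients $c_j>0$:
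\begin{equation}\label{eq:fert}
\left\{\begin{array}{l}
x_0(t+1)=R_0\,x_{k-1}(t)\exp\big(-\sum_jc_jx_j(t)\big),\\[1mm]
x_{i+1}(t+1)=x_i(t),\qquad0\le i\le k-2.
\end{array}\right.
\end{equation}
Here $a_\ell=c_{k-1-\ell}$. In the setting of Mj\o lhus, Wikan and Solberg~\cite{MWS}, where fertility depends on the total population, $c_j$ is proportional to the probability of reaching age $j$. Condition~\eqref{B3} then holds as soon as the survival probabilities are less than $1$.

\begin{theorem}\label{th:fert}
Assume~\eqref{B3} and $1<R_0<e$. Almost every solution of~\eqref{eq:fert} converges exponentially fast to a shift of the single-class cycle.
\end{theorem}

\begin{proof}
Let $\alpha_j=a_0x_j$ and $\rho=R_0/e<1$. Since $\alpha e^{-\alpha}\le1/e$, we have $\alpha_j\le\rho$ for all $j$ after $k$ years. Moreover $S(T^kx)\ge R_0e^{-CS(x)}S(x)$. So $F=T^k$ satisfies (b) with
\[
K=\{x\in\R_+^k:\ S(x)\ge m,\ \alpha_j\le\rho\text{ for all }j\}
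\]
for some $m>0$. Property (a) follows from analyticity, as in Lemma~\ref{lm:gen}.

In logarithmic coordinates, $T$ maps $D=\{\alpha_j<1\text{ for all }j\}$ into itself. On $D$, an inequality between two images gives first $z_j\le\tilde z_j$ for $j\le k-2$. It then gives $z_{k-1}\le\tilde z_{k-1}$, because $\zeta\mapsto\zeta-a_0e^\zeta$ is increasing where $a_0e^\zeta<1$. The matrix $\Lambda(x)$ which plays the role of $J^\sharp$ for the one-year map is given by
\[
(\Lambda v)_i=(1-\alpha_{k-1})\,v_{i+1}\quad(i\le k-2),\qquad(\Lambda v)_{k-1}=v_0+\sum_{j\le k-2}c_jx_j\,v_{j+1}.
\]
It is non-negative on $D$. Hence $F$ satisfies (c), and $J^\sharp=\Lambda_0\cdots\Lambda_{k-1}$ with $\Lambda_t=\Lambda(T^tx)$.

We take $u_i(x)=\prod_{j=i+1}^{k-1}(1-\alpha_j)$, so that $u_i(Tx)=\prod_{j=i}^{k-2}(1-\alpha_j)$. The telescoping identity $u_0(Tx)+\sum_{j\le k-2}\alpha_ju_{j+1}(Tx)=1$ shows that
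\[
\Lambda(x)\,u(Tx)=u(x)+h(x)\,e_{k-1},\qquad h(x)=\sum_{j\le k-2}(c_j-a_0)\,x_j\,u_{j+1}(Tx).
\]
Let $x\in K$. Each class changes by a bounded factor over $k$ years, so~\eqref{B3} gives $h(T^tx)\ge c\,d(x)$ for $0\le t<k$. We also have $\Lambda_te_{i+1}\ge(1-\rho)e_i$ for all $i\in\Z_k$. Therefore
\[
J^\sharp u(T^kx)=u(x)+\sum_{t=0}^{k-1}h(T^tx)\,\Lambda_0\cdots\Lambda_{t-1}e_{k-1}\ge u(x)+c\,(1-\rho)^kd(x)\,\one .
\]
Since $u\le\one$, Inequality~\eqref{eq:weight} holds with $\gamma=c'd$, and almost every orbit has $\liminf d=0$.

On each axis $F$ acts as $\eta\mapsto R_0\eta e^{-a_0\eta}$. This map is increasing on $(0,1/a_0]$, where its fixed point $(\log R_0)/a_0$ attracts every orbit. The eigenvalues of $DF$ at that point are $1-\log R_0$ and $R_0^{1-a_\ell/a_0}$, $\ell\ne0$. They all belong to $(0,1)$, and we conclude by Lemma~\ref{lm:capture}.
\end{proof}

\section*{Discussion}

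In the settings considered here, strong competition between age classes produces periodicity from almost every initial population, whatever the length of the life cycle. No description of the mixed dynamics was needed. An orbit which stays mixed stretches area at an exponential rate, and there is room only for a polynomial growth. Exceptional orbits, such as the positive equilibrium, do exist, but they form a null set.

The three conditions describe different phenomena. Condition~\eqref{B1} rules out the lasting coexistence of all the classes, but it allows several of them to survive together. Condition~\eqref{B2} covers heteroclinic cycles of the May--Leonard type~\cite{ML}, as met in~\cite{DDG05,Cushing09}. Along such cycles the residence times grow geometrically, so one expects the logarithm in Theorem~\ref{th:main}(ii) to be the right order. Condition~\eqref{B3} gives a permanent winner.

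Several questions remain open. We do not know whether Theorem~\ref{th:cont} holds for the Leslie--Gower nonlinearity at all values of $R_0$ under the entrywise condition $b_{ij}>b_{jj}>0$. Theorem~\ref{th:main} gives it near the threshold. The bound $R_0<e$ in Theorem~\ref{th:fert} serves to exclude overcompensation, whereas the single-class cycle stays locally stable for $R_0<e^2$. Finally, predator satiation as in~\cite{HK} makes survival increase with density at low numbers, and is not covered by~\eqref{hyp}.

\end{document}
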